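\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\ol}{\overline}
\newcommand{\ul}{\underline}
\newcommand{\om}{\omega}
\newcommand{\tom}{\tilde\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\pa}{\partial}
\newcommand{\dd}{\mathbf d_\infty}
\newcommand{\hit}{\mathrm H}

\title{\bf Zero-sum Games with Path Dependent Volatility:\\ Game Value, Comparison Principle and Sharp Regularity}
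\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the non-Markovian zero-sum stochastic differential game of Pham and Zhang, in which both players use feedback controls. Their theorem on the game value assumes uniqueness for the path dependent Bellman-Isaacs equation. We remove this hypothesis, in every dimension, and we let the drift and the volatility depend on the path. Under the Isaacs condition the game has a value if the coefficients satisfy an Osgood condition in the supremum norm, or if the volatility is uniformly elliptic with modulus $o(\sqrt r)$. The value is the unique viscosity solution in the sense of Ekren, Touzi and Zhang, and comparison holds for merely semicontinuous semisolutions. Both thresholds are exact. In particular, we construct a uniformly elliptic game with $\frac12$-H\"older volatility which satisfies the Isaacs condition and has no value.
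\end{abstract}

\section{Introduction}

In the classical theory of zero-sum stochastic differential games, due to Fleming and Souganidis \cite{FS} and extended by Buckdahn and Li \cite{BL}, one player uses a strategy against the control of the other. Pham and Zhang \cite{PZ} studied a symmetric and non-Markovian model, in which each player sees only the past of the state. Consider
\[
X_t=\int_0^t b\big(s,X,u_s(X),v_s(X)\big)ds+\int_0^t\si\big(s,X,u_s(X),v_s(X)\big)dW_s ,
\]
a payoff $J(u,v)$ defined by a backward SDE, and the lower and upper values
\[
\ul Y_0:=\sup_u\inf_vJ(u,v),\qquad \ol Y_0:=\inf_v\sup_uJ(u,v).
\]
The main theorem of \cite{PZ} gives $\ul Y_0=\ol Y_0$ when $b$ and $\si$ do not depend on $X$, the Isaacs condition holds, and the associated path dependent PDE (PPDE) has at most one viscosity solution in the sense of \cite{EKTZ,ETZ}. The last hypothesis is verified there for nondegenerate $\si$ in dimension $d\le2$. This leaves two questions.

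\smallskip
{\it (i) Is the uniqueness hypothesis needed?}

{\it (ii) How may $b$ and $\si$ depend on the path?}
\smallskip

We show in Theorem \ref{thm-main} that the Isaacs condition suffices in either of the following cases, where $r$ is the uniform distance between two paths. In the first, $\si$ may degenerate, and the variations of the coefficients satisfy $|\Delta b|\le\varrho(r)$ and $|\Delta\si|^2\le r\varrho(r)$ with $\int_0dr/\varrho(r)=\infty$. This includes Lipschitz coefficients and the model of \cite{PZ}. In the second, $\si$ is uniformly elliptic and $|\Delta\si|\le\varrho(r)$ with $\liminf_{r\downarrow0}\varrho(r)/\sqrt r=0$. The other data need only be uniformly continuous. Theorem \ref{thm-sharp} shows that in each case the condition on $\varrho$ is also necessary: for every other modulus there is a game without value, although its state equation is well posed for all admissible controls.

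Several partial answers were known. For drift control see Hamad\`ene and Lepeltier \cite{HL}, for Markovian games in feedback form see S\^\i rbu \cite{S}, and for deterministic path dependent games see Gomoyunov \cite{Gom}. Possama\"\i, Touzi and Zhang \cite{PTZ} allow general feedback controls, but keep the uniqueness hypothesis and restrict the path dependence of $b$ and $\si$. Ren, Touzi and Zhang \cite{RTZ} prove comparison for degenerate PPDEs when the generator and the semisolutions are uniformly continuous for an $L^p$ distance. Ekren and Zhang \cite{EZ} prove it for pseudo Markovian solutions, and ask for a result free of both restrictions. Theorem \ref{thm-comparison} gives one for uniformly continuous generators. In the strategy against control formulation, the value of path dependent games was obtained by F.~Zhang \cite{FZ} and by Tang and Zhou \cite{TZ}. The latter paper is the closest on the PPDE side. Following Zhou \cite{Zhou}, it proves comparison for a Crandall-Lions type notion of solution and treats Isaacs equations with Lipschitz coefficients, so for Lipschitz data our uniqueness statement overlaps with it. To our knowledge, the value in feedback controls for general path dependent volatility is new even for Lipschitz data, as are the non-Lipschitz results and the counterexamples.

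The obstacle noted in \cite{PZ} is that SDEs with feedback controls are unstable, so the values have no evident regularity. We do not estimate them directly. Instead we use a path dependent version of the deterministic scheme of Kohn and Serfaty \cite{KS}. Its upper form bounds the game value and every viscosity subsolution from above, and its lower form gives the opposite bounds. The main work is to show that the two forms have the same limit. For this we penalize oscillation, take the supremum over all paths with given values on a time grid, and pass to half-relaxed limits as in \cite{BS}. This leaves a finite dimensional problem. Freezing the path on a grid is also used in \cite{BLT}, and our function $\Upsilon$ is a variant of the gauge in \cite{Zhou}. The exponent $\frac12$ appears as a sufficient bound in Ishii and Lions \cite{IL} for elliptic PDEs, and in Kulik and Scheutzow \cite{KuS} for delay equations. Our barrier in the elliptic case is an analytic counterpart of the generalized coupling of \cite{KuS}.

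Sections \ref{sect-prelim} and \ref{sect-game} set up the problem. Section \ref{sect-scheme} studies the scheme, and Section \ref{sect-DPP} derives the dynamic programming principle. Section \ref{sect-visc} contains the comparison principle and the main theorem, Section \ref{sect-saddle} the approximate saddle points, and Section \ref{sect-sharp} the counterexamples. Three technical lemmas are proved in the Appendix.

\section{Preliminaries}\label{sect-prelim}

\subsection{The canonical space}
Let $\Omega:=\{\om\in C([0,T],\R^d):\om_0=0\}$, with canonical filtration $(\cF_t)$, and let $\Lambda:=[0,T]\times\Omega$. Put
\[
\|\om\|_t:=\sup_{s\le t}|\om_s|,\qquad \dd\big((t,\om),(t',\om')\big):=|t-t'|+\|\om_{\cdot\wedge t}-\om'_{\cdot\wedge t'}\|_T .
\]
We identify $(t,\om)$ with $(t,\om_{\cdot\wedge t})$. Continuity and semicontinuity (u.s.c., l.s.c.) on $\Lambda$ refer to $\dd$. The spaces $\Omega^t,\Lambda^t$ are the analogues on $[t,T]$, with canonical process $B$. For a function $Y$ on $\Lambda$, $Y^{t,\om}$ is the function on $\Lambda^t$ obtained by attaching the path to $\om$ at time $t$. Matrices carry the Frobenius norm, and $\gamma:\gamma'$ is the corresponding inner product. A \emph{modulus} is a continuous, concave, nondecreasing function on $[0,\infty)$ which vanishes exactly at $0$.

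\subsection{Viscosity solutions}
Let $\cP^t_L$ be the set of laws on $\Omega^t$ of It\^o processes with drift bounded by $L$ and covariance rate at most $2LI_d$. Let $C^{1,2}_b(\Lambda^t)$ be the class of test functions of \cite{PZ}. Its elements are bounded and uniformly continuous, have bounded continuous derivatives, and satisfy
\[
d\varphi=\pa_t\varphi\,ds+\pa_\om\varphi\cdot dB+\tfrac12\pa^2_{\om\om}\varphi:d\langle B\rangle
\]
under all these laws. It contains the smooth compactly supported functions of $(s,B_s)$. Let $\hit_\e:=\inf\{s\ge t:|B_s|\ge\e\}\wedge(t+\e)\wedge T$, and consider
\begin{equation}\label{PPDE}
-\pa_tY-G(t,\om,Y,\pa_\om Y,\pa^2_{\om\om}Y)=0 .
\end{equation}

\begin{defn}
Let $Y$ be u.s.c.\ and bounded from above. For $t<T$, write $\varphi\in\ul{\mathcal A}^LY(t,\om)$ if $\varphi\in C^{1,2}_b(\Lambda^t)$ and, for some $\e>0$,
\[
\E^\PP\big[(Y^{t,\om}-\varphi)_{\tau\wedge\hit_\e}\big]\le Y(t,\om)-\varphi(t,0)\quad\text{for all $\PP\in\cP^t_L$ and all stopping times $\tau\ge t$}.
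\]
We call $Y$ a viscosity subsolution of \eqref{PPDE} if there is $L$ such that, for all $(t,\om)$ and all such $\varphi$,
\[
\pa_t\varphi(t,0)+G\big(t,\om,Y(t,\om),\pa_\om\varphi(t,0),\pa^2_{\om\om}\varphi(t,0)\big)\ge0 .
\]
Supersolutions are defined symmetrically, and a solution is both.
\end{defn}
This is the definition in \cite{PZ}, except that the one-sided uniform continuity required there is weakened to semicontinuity.

We use the parabolic theorem of sums \cite[Theorem 8.3]{CIL}, with time reversed. Here $\cP^{2,\pm}$ are the parabolic semijets in finite dimension, and $\ol\cP^{2,\pm}$ their closures.

\begin{lem}\label{lem-sums}
Let $w$ be u.s.c., $w'$ l.s.c.\ and $\phi\in C^{1,2}$. Suppose that $w(s,x)-w'(s,x')-\phi(s,x-x')$ has an interior local maximum at a point where $D^2\phi<AI_d$. Suppose that near this point the time components of the superjets of $w$ are bounded below, and those of the subjets of $w'$ are bounded above, whenever the other components and the function values are bounded. Then, with $p=D\phi$, there are $(a,p,\gamma)\in\ol\cP^{2,+}w(s,x)$ and $(a',p,\gamma')\in\ol\cP^{2,-}w'(s,x')$ such that
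\[
a-a'=\pa_s\phi,\qquad \gamma e\cdot e-\gamma'e'\cdot e'\le A|e-e'|^2\quad\text{for all }e,e'\in\R^d .
\]
\end{lem}

\section{The zero-sum game}\label{sect-game}

\subsection{The coefficients and the controls}
Let $\mathbb U,\mathbb V$ be nonempty measurable spaces. We are given measurable maps $b(t,\om,u,v)\in\R^d$, $\si(t,\om,u,v)\in\R^{d\times d}$, $f(t,\om,y,z,u,v)\in\R$ and $\xi(\om)\in\R$.

\begin{assum}\label{assum-data}
There are a constant $C_0$ and a modulus $\rho$ such that, uniformly in $(u,v)$:

(i) $b$, $\si$, $\xi$ and $f(\cdot,0,0,\cdot)$ are bounded by $C_0$, and $f$ is $C_0$-Lipschitz in $(y,z)$;

(ii) $b$, $\si$ and $\xi$ have modulus $\rho$ for $\dd$, and $f(\cdot,y,z,u,v)$ has modulus $(1+|y|+|z|)\rho$.
\end{assum}

We may and do assume $\rho(r)\ge r$. In the next assumption $b,\si$ are evaluated at $(t,\om,u,v)$, $b',\si'$ at $(t,\om',u,v)$, and $r:=\|\om-\om'\|_t$.

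\begin{assum}\label{assum-path}
There is a modulus $\varrho$ for which one of the following holds.

{\rm (O)} $|b-b'|\le\varrho(r)$, $|\si-\si'|^2\le r\varrho(r)$, and $\int_0^1dr/\varrho(r)=\infty$.

{\rm (E)} $\si\si^\top\ge c_0I_d$ for some $c_0>0$, $|\si-\si'|\le\varrho(r)$, and $\liminf_{r\downarrow0}\varrho(r)/\sqrt r=0$.
\end{assum}

Both assumptions are in force until Section \ref{sect-sharp}, unless stated otherwise. The letter $C$ denotes constants which depend only on the data.

As in \cite{PZ}, the set $\cU_t$ consists of the feedback controls
\[
u_s(\om)=\sum_{i<m}\sum_{j\le n_i}u_{ij}{\bf 1}_{E_{ij}}(\om){\bf 1}_{[t_i,t_{i+1})}(s),
\]
where $t=t_0<\dots<t_m=T$, $u_{ij}\in\mathbb U$, and $(E_{ij})_j$ is a finite $\cF_{t_i}$-measurable partition. The set $\cV_t$ is defined likewise.

A \emph{system} started at $(t,\om)$ is a filtered probability space satisfying the usual conditions, with a Brownian motion $W$, progressively measurable $\mathbb U$- and $\mathbb V$-valued processes $u,v$, and a continuous adapted process $X$, such that
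\[
X=\om\ \text{ on }[0,t],\qquad dX_r=b(r,X,u_r,v_r)dr+\si(r,X,u_r,v_r)dW_r\ \text{ on }[t,T].
\]
For $(u,v)\in\cU_t\times\cV_t$ there is a system with controls $u(X),v(X)$, by Skorokhod's existence theorem applied on successive intervals. We fix one. It will turn out that the values do not depend on this choice.

\subsection{The backward SDEs}
Given a system, $s>t$, and a square integrable $\eta$ known at time $s$, let $(\mathcal Y,\mathcal Z,\mathcal N)$ be the unique square integrable solution of
\[
\mathcal Y_r=\eta+\int_r^sf(l,X,\mathcal Y_l,\mathcal Z_l,u_l,v_l)dl-\int_r^s\mathcal Z_l\cdot dW_l-(\mathcal N_s-\mathcal N_r),
\]
where $\mathcal N$ is a martingale orthogonal to $W$. Put $J[s,\eta]:=\E[\mathcal Y_t]$.

We recall the usual linearization. Suppose that $\Phi_t$ is deterministic and
\[
d\Phi_r=\big[e_r-f(r,X,\Phi_r,\zeta_r,u_r,v_r)\big]dr+\zeta_r\cdot dW_r+dA_r,
\]
where all terms are square integrable and $A$ moves only by jumps at finitely many deterministic times. Then
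\begin{equation}\label{linear}
J[s,\eta]-\Phi_t=\E\Big[\Gamma_s(\eta-\Phi_s)+\int_t^s\Gamma_r(e_rdr+dA_r)\Big],
\end{equation}
where $\Gamma_t=1$, $d\Gamma_r=\Gamma_r(\alpha_rdr+\beta_r\cdot dW_r)$ and $|\alpha|,|\beta|\le C_0$. In the same way, $J[s,\cdot]$ is monotone and $C$-Lipschitz for the $L^2$ norm.

\subsection{The value processes}
Write $J^{t,\om,u,v}$ for the functional of the system fixed above, and define
\[
\ul Y(t,\om):=\sup_{u\in\cU_t}\inf_{v\in\cV_t}J^{t,\om,u,v}[T,\xi(X)],\qquad
\ol Y(t,\om):=\inf_{v\in\cV_t}\sup_{u\in\cU_t}J^{t,\om,u,v}[T,\xi(X)].
\]
Both are bounded, and both equal $\xi$ at $T$. The Hamiltonians are
\begin{gather*}
H(t,\om,y,z,\gamma,u,v):=\tfrac12\si\si^\top:\gamma+b\cdot z+f(t,\om,y,\si^\top z,u,v),\\
\ul G:=\sup_{u\in\mathbb U}\inf_{v\in\mathbb V}H,\qquad \ol G:=\inf_{v\in\mathbb V}\sup_{u\in\mathbb U}H .
\end{gather*}
The Isaacs condition is $\ul G=\ol G$. In what follows $(Y,G)$ stands for either $(\ul Y,\ul G)$ or $(\ol Y,\ol G)$. Exchanging the players and replacing $(\xi,f(y,z))$ by $(-\xi,-f(-y,-z))$ preserves the assumptions and exchanges upper and lower objects. We refer to this as \emph{symmetry}.

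\begin{rem}
The model of \cite{PZ} has $b$ and $\si$ independent of $\om$, so (O) is trivially true. Our $\mathcal Z$ is the process $\widehat{\mathcal Z}$ of that paper. Driving the BSDE by $X$ instead of $W$ there only adds to $f$ a term linear in $z$. Continuity of $b,\si$ in $t$, and of $f$ in $(t,\om)$ for all $(y,z)$, is not spelled out in the assumptions of \cite{PZ}, but it is used in its proofs.
\end{rem}

\section{A deterministic scheme}\label{sect-scheme}

There is $L_0\ge C_0$ such that $G$, and also $H(\cdot,u,v)$ for every $(u,v)$, satisfies
\begin{equation}\label{Gbounds}
\begin{gathered}
|G(t,\om,0,0,0)|\le L_0,\qquad G\text{ is $L_0$-Lipschitz in each of }y,z,\gamma,\\
G(\cdot,y,z,\gamma)\text{ has modulus }L_0(1+|y|+|z|+|\gamma|)\rho .
\end{gathered}
\end{equation}
Let $h=T2^{-n}$ be small, let $\mathbb T_h$ be the set of multiples of $h$ in $[0,T]$, and put
\[
R_h:=\min\big\{\log(1/h),\rho(h^{3/8})^{-1/2}\big\}\to\infty,\qquad \e_h:=R_h\,\rho(h^{3/8})\to0 .
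\]
For $s<T$ let $s^+$ be the first point of $\mathbb T_h$ strictly after $s$. The path $\om\oplus_sx$ equals $\om$ up to $s$, is affine on $[s,s^+]$ with increment $x$, and is constant afterwards. Write $q_{p,\gamma}(x):=p\cdot x+\frac12\gamma x\cdot x$, with $\gamma$ symmetric.

Set $\ol U_h(T,\cdot):=\xi$, and let $\ol U_h(s,\om)$ be the unique solution $y$ of
\begin{equation}\label{scheme}
y=\min_{|p|,|\gamma|\le R_h}\ \max_{|x|\le h^{3/8}}\Big[\ol U_h(s^+,\om\oplus_sx)-q_{p,\gamma}(x)+(s^+-s)G(s,\om,y,p,\gamma)\Big].
\end{equation}
The right side is a contraction in $y$. By backward induction $\ol U_h(s,\cdot)$ is continuous, so the extrema are attained. Define $\ul U_h$ in the same way, with $\max_{p,\gamma}\min_x$. Choosing $p=\gamma=0$, or $x=0$, gives a constant $K\ge C_0\vee1$ such that
\[
\ol U_h\le K,\qquad \ul U_h\ge-K,\qquad |\ol U_h|+|\ul U_h|\le CR_h .
\]

The following estimate is the core of the paper.

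\begin{prop}\label{prop-core}
For each $\eta>0$ there is $\delta>0$ such that, whenever $\|\om-\om'\|_t\le\delta$,
\[
\limsup_{h\to0}\ol U_h(t,\om)\le\liminf_{h\to0}\ul U_h(t,\om')+\eta .
\]
\end{prop}

We need two lemmas, both proved in the Appendix. The first reduces the problem to finite dimension. Given $(t,\om)$ and $t=t_0<\dots<t_N=T=:t_{N+1}$, let $Z_i(\om)$ be the finite dimensional set of paths which equal $\om$ up to $t$, are affine on $[t_j,t_{j+1}]$ for $j<i$, and are constant after $t_i$. For $\zeta\in Z_i(\om)$, let $\zeta^x\in Z_{i+1}(\om)$ agree with $\zeta$ up to $t_i$ and equal $x$ at $t_{i+1}$. Given $\theta>0$, let $G^+(\cdot,\zeta,y,p,\gamma)$ be the u.s.c.\ envelope on $[t_i,t_{i+1}]$ of
\[
s\mapsto\sup\big\{G(s,\tom,y,p,\gamma):\|\tom_{\cdot\wedge s}-\zeta\|_T\le\theta\big\}.
\]
Let $G^-$ be the l.s.c.\ envelope of the corresponding infimum.

\begin{lem}\label{lem-proj}
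Let $t<T$ and $\theta,\kappa>0$. There is a partition as above such that, for every $\om$, there are u.s.c.\ functions $\ol w_i:[t_i,t_{i+1}]\times Z_i(\om)\times\R^d\to[-2K,K]$, $0\le i\le N$, equal to $-2K$ outside a compact set, with the following properties.

(a) $\ol w_0(t,\om_{\cdot\wedge t},\om_t)\ge\limsup_{h\to0}\ol U_h(t,\om)-\kappa$.

(b) $\ol w_N(T,\zeta,x)\le\xi(\zeta)+\rho(\theta)$.

(c) $\ol w_i(t_{i+1},\zeta,x)\le\ol w_{i+1}(t_{i+1},\zeta^x,x)$ for $i<N$.

(d) If $s\in[t_i,t_{i+1})$, $y:=\ol w_i(s,\zeta,x)>-2K$, and $(a,p,\gamma)$ is a superjet of $\ol w_i(\cdot,\zeta,\cdot)$ at $(s,x)$, then $a+G^+(s,\zeta,y,p,\gamma)\ge0$.
\end{lem}

By symmetry, $\ul U_h$ gives l.s.c.\ functions $\ul w_i$ with values in $[-K,2K]$, which satisfy the reverse statements with $G^-$. The second lemma is the only place where Assumption \ref{assum-path} is used. Below, $D$ denotes differentiation in $z$.

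\begin{lem}\label{lem-psi}
For each $\kappa>0$ there are $\e>0$ with $\rho(3\e)\le\kappa$, numbers $\theta,\delta\in(0,\e]$, and an l.s.c.\ function $\psi(s,m,z)\in[0,\infty]$, defined for $s\le T$, $m\ge0$, $z\in\R^d$, with the following properties.

(a) $\psi(s,m,z)=\psi(s,m\vee|z|,z)$. Moreover $\psi\le\kappa$ if $s\ge0$ and $m\vee|z|\le\delta$.

(b) If $s\ge0$ and $\psi(s,m,z)<3K$, then $m\le\e$ and $\psi(\cdot,m,\cdot)$ is $C^{1,2}$ near $(s,z)$. Moreover there is $A>0$ with $D^2\psi<AI_d$ and
\begin{equation}\label{psi}
\pa_s\psi+L_0\psi+\tfrac A2|\si-\si'|^2+\big(|b-b'|+C_0|\si-\si'|\big)|D\psi|-\tfrac\kappa5|\si^\top D\psi|^2\le\kappa .
\end{equation}
Here $(b,\si)$ and $(b',\si')$ are evaluated at any common time and controls, and at any two paths at distance at most $m+2\theta$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{prop-core}]
We may assume $t<T$. Let $0<\kappa\le1/(8K)$, and take $\e,\theta,\delta,\psi$ from Lemma \ref{lem-psi}. Take $\ol w_i$ for $(t,\om)$ and $\ul w_i$ for $(t,\om')$ from Lemma \ref{lem-proj}. Put $\Theta(y):=y+\kappa y^2$, which is increasing on $[-2K,2K]$, and $\lambda:=L_0+1$. Define
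\[
\mu:=\sup\ e^{-\lambda(T-s)}\Big[\Theta\big(\ol w_i(s,\zeta,x)\big)-\ul w_i(s,\zeta',x')-\psi\big(s,\|\zeta-\zeta'\|_T,x-x'\big)\Big],
\]
the supremum being over all the variables, including $i$. It suffices to show that $\mu\le C\kappa$. Indeed, we then evaluate the bracket at $i=0$, $s=t$, use part (a) of both lemmas and $\Theta(y)\ge y$, and choose $\kappa$ small.

Assume $\mu>0$, and write $y:=\ol w_i(s,\zeta,x)$, $y':=\ul w_i(s,\zeta',x')$, $m:=\|\zeta-\zeta'\|_T$. Where the bracket is positive we have $y>-2K$, $y'<2K$ and $\psi<3K$. Hence the supremum is attained. Choose a maximizer with the largest $i$. At this point $m\le\e$.

If $i=N$, Lemma \ref{lem-proj}(b) gives $\mu\le2\rho(\theta)+\rho(\e)+C\kappa\le C\kappa$. So let $i<N$. Since $\|\zeta^x-(\zeta')^{x'}\|_T=m\vee|x-x'|$, Lemmas \ref{lem-proj}(c) and \ref{lem-psi}(a) and the maximality of $i$ show that $s<t_{i+1}$.

Freeze $\zeta,\zeta'$, and extend $\ol w_i$ by $-2K$ and $\ul w_i$ by $2K$ to times before $t_i$. Apply Lemma \ref{lem-sums} to $\Theta(\ol w_i)$ and $\ul w_i$, with $\phi=\psi+\mu e^{\lambda(T-s)}$. Its condition on the jets follows from Lemma \ref{lem-proj}(d) and its symmetric form; where a function equals its constant bound, the time component vanishes. Put $c:=\Theta'(y)\in[\frac12,\frac32]$ and $\mu':=\mu e^{\lambda(T-s)}$. We obtain $p=D\psi$, $a-a'=\pa_s\psi-\lambda\mu'$, and
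\begin{equation}\label{jets}
a+c\,G^+\Big(s,\zeta,y,\frac pc,\frac\gamma c-\frac{2\kappa}{c^3}pp^\top\Big)\ge0\ge a'+G^-(s,\zeta',y',p,\gamma').
\end{equation}

The envelopes $G^\pm$ are limits of values of $G$ at times tending to $s$, on stopped paths within $\theta$ of $\zeta$ and $\zeta'$. Replacing the two times by the later one changes these values by $o(1)$. So it is enough to compare the Hamiltonians at one time $r$ and at two paths $\tom,\tom'$ with $\|\tom-\tom'\|_T\le m+2\theta\le3\e$. Fix $(u,v)$. The matrix inequality gives $\si\si^\top:\gamma-\si'\si'^\top:\gamma'\le A|\si-\si'|^2$. Since $|c-1|\le4K\kappa$ and $\rho(3\e)\le\kappa$,
\[
cf(r,\tom,y,\si^\top p/c)-f(r,\tom',y',\si'^\top p)\le C\kappa(1+|\si^\top p|)+L_0|y-y'|+C_0|\si-\si'||p| .
\]
The term in $pp^\top$ contributes $-\kappa|\si^\top p|^2/c^2\le-\frac49\kappa|\si^\top p|^2$. Part of this absorbs $C\kappa|\si^\top p|$, at a cost $C\kappa$, and leaves $-\frac\kappa5|\si^\top p|^2$. By \eqref{psi}, uniformly in $(u,v)$,
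\begin{equation}\label{structure}
cH\Big(r,\tom,y,\frac pc,\frac\gamma c-\frac{2\kappa}{c^3}pp^\top\Big)-H(r,\tom',y',p,\gamma')\le-\pa_s\psi-L_0\psi+L_0|y-y'|+C\kappa .
\end{equation}
The same bound therefore holds with $G$ in place of $H$. At the maximum $\Theta(y)-y'=\psi+\mu'$, so $|y-y'|\le\psi+\mu'+C\kappa$. Now \eqref{jets} gives $0\le-\lambda\mu'+L_0\mu'+C\kappa$, that is, $\mu'\le C\kappa$.
\end{proof}

\begin{rem}\label{rem-general}
Proposition \ref{prop-core} also holds for any $G$ which is nondecreasing in $\gamma$, satisfies \eqref{Gbounds}, and has modulus $\rho$ in $(t,\om)$ uniformly in $(y,z,\gamma)$. Indeed, Lemma \ref{lem-proj} uses only \eqref{Gbounds}. Take $\Theta(y)=y$, and the function $\psi$ of Lemma \ref{lem-psi} for $b=0$, $\si=0$. Then $\gamma\le\gamma'$, and the bound \eqref{structure} for $G$ is immediate.
\end{rem}

We record how the scheme will be used. Fix $(t,\om)$, and let $s_0:=t$ and $s_{k+1}:=s_k^+$. Given increments $|x_k|\le h^{3/8}$, put
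\[
\hat\om^0:=\om_{\cdot\wedge t},\qquad \hat\om^{k+1}:=\hat\om^k\oplus_{s_k}x_k,\qquad y_k:=\ol U_h(s_k,\hat\om^k).
\]
Let $(p_k,\gamma_k)$ be a minimizer in \eqref{scheme} at $(s_k,\hat\om^k)$, and put
\[
G_k:=G(s_k,\hat\om^k,y_k,p_k,\gamma_k),\qquad \varphi_k(r,x):=y_k+q_{p_k,\gamma_k}(x)-(r-s_k)G_k .
\]
These objects depend only on $x_0,\dots,x_{k-1}$, and
\begin{equation}\label{hedge}
y_{k+1}\le\varphi_k(s_{k+1},x_k).
\end{equation}
If $r\in[s_k,s_{k+1}]$ and $\mathsf d\ge h+|x|+\dd((r,\tom),(s_k,\hat\om^k))$, then \eqref{Gbounds} gives
\begin{equation}\label{freeze}
\big|G\big(r,\tom,\varphi_k(r,x),D\varphi_k(r,x),\gamma_k\big)-G_k\big|\le CR_h\big(\rho(\mathsf d)+\mathsf d^2\big).
\end{equation}
The same estimate holds for $H(\cdot,u,v)$.

\section{Dynamic Programming Principle}\label{sect-DPP}

Fix a finite $h^2$-net of the ball $\{|x|\le h^{3/8}\}$. In a system started at $(t,\om)$, let $x_k$ be the point of the net nearest to $X_{s_{k+1}}-X_{s_k}$, with a fixed rule for ties. Let $\hat X$ be the resulting polygon. It has finitely many possible values. The increments of $X$ over a step are $O(h^{1/2})$ in every $L^p$. Hence, uniformly over all systems,
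\begin{equation}\label{shadow}
\|x_k-(X_{s_{k+1}}-X_{s_k})\|_{L^4}\le Ch^2,\qquad
\Big\|\max_k\sup_{s_k\le r\le s_{k+1}}\|X_{\cdot\wedge r}-\hat X_{\cdot\wedge s_k}\|_T\Big\|_{L^4}\le Ch^{3/8}.
\end{equation}

\begin{lem}\label{lem-verif}
Let $s\in\mathbb T_h$ with $s>t$, and consider the inequality
\begin{equation}\label{verif}
J[s,\ol U_h(s,\hat X)]\le\ol U_h(t,\om)+C\e_h .
\end{equation}

(i) If $G=\ol G$, there is $v\in\cV_t$ such that \eqref{verif} holds in every system whose second control is $v(X)$.

(ii) If $G=\ul G$, then for each $u\in\cU_t$ there is $v\in\cV_t$ such that \eqref{verif} holds in every system with controls $u(X),v(X)$.
\end{lem}

\begin{proof}
On $[s_k,s_{k+1})$ we choose $v$ so that
\[
H(s_k,\hat X,y_k,p_k,\gamma_k,u_r,v_r)\le G_k+h .
\]
In case (i), one value of $v$, depending on $x_0,\dots,x_{k-1}$, does this for all $u\in\mathbb U$. In case (ii), the value also depends on the current value of $u$, which ranges over a finite set. In both cases $v\in\cV_t$.

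Put $\Phi_r:=\varphi_k(r,X_r-X_{s_k})$ on $[s_k,s_{k+1})$, and $\Phi_s:=\ol U_h(s,\hat X)$. By It\^o's formula, $\Phi$ has the form required in \eqref{linear}, with $\zeta=\si^\top D\varphi_k$ and
\[
e_r=H(r,X,\varphi_k,D\varphi_k,\gamma_k,u_r,v_r)-G_k .
\]
Concavity gives $\rho(\mathsf d)\le(1+\mathsf d\,h^{-3/8})\rho(h^{3/8})$. So \eqref{freeze} and \eqref{shadow} yield $\|e_r^+\|_{L^2}\le C\e_h$. By \eqref{hedge}, the jump of $\Phi$ at $s_{k+1}$ is at most $q_{p_k,\gamma_k}(x_k)-q_{p_k,\gamma_k}(X_{s_{k+1}}-X_{s_k})$, which has $L^2$ norm at most $CR_hh^2$. There are at most $T/h$ jumps. Now \eqref{verif} follows from \eqref{linear}.
\end{proof}

\begin{thm}\label{thm-DPP}
The values $\ul Y$ and $\ol Y$ are bounded and uniformly continuous on $\Lambda$, and
\begin{equation}\label{limit}
Y=\lim_{h\to0}\ol U_h=\lim_{h\to0}\ul U_h\quad\text{pointwise}.
\end{equation}
For every $s>t$ in $\bigcup_h\mathbb T_h$,
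\[
\ul Y(t,\om)=\sup_{u\in\cU_t}\inf_{v\in\cV_t}J^{t,\om,u,v}[s,\ul Y(s,X)],\qquad
\ol Y(t,\om)=\inf_{v\in\cV_t}\sup_{u\in\cU_t}J^{t,\om,u,v}[s,\ol Y(s,X)].
\]
\end{thm}

\begin{proof}
Take $s=T$ in Lemma \ref{lem-verif}, and note that $\|\xi(X)-\xi(\hat X)\|_{L^2}\le C\e_h$. Together with symmetry, this gives
\begin{equation}\label{sandwich}
\ul U_h-C\e_h\le Y\le\ol U_h+C\e_h\quad\text{on }\Lambda .
\end{equation}
Proposition \ref{prop-core} now implies \eqref{limit}. It also implies that $Y(t,\cdot)$ is uniformly continuous, uniformly in $t$.

For the controls of Lemma \ref{lem-verif}, this continuity, \eqref{sandwich} and \eqref{limit} give
\[
J[s,Y(s,X)]\le J[s,Y(s,\hat X)]+o(1)\le J[s,\ol U_h(s,\hat X)]+o(1)\le Y(t,\om)+o(1),
\]
uniformly in $u$. This is one half of the dynamic programming principle. The other half follows by symmetry.

Finally, this principle and \eqref{linear} with a constant $\Phi$ show that
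\[
|Y(t,\om)-Y(s,\om_{\cdot\wedge t})|\le C\sup_{u,v}\|Y(s,X)-Y(s,\om_{\cdot\wedge t})\|_{L^2}+C(s-t).
\]
The right side tends to $0$ with $s-t$, uniformly in $(t,\om)$. Given $t<t'$, apply this at $(t,\om)$ and at $(t',\om_{\cdot\wedge t})$, with a grid point $s\ge t'$ close to $t'$. Uniform continuity on $\Lambda$ follows.
\end{proof}

\section{Viscosity solution properties and comparison principle}\label{sect-visc}

\begin{prop}\label{prop-visc}
$Y$ is a viscosity solution of \eqref{PPDE}.
\end{prop}

\begin{proof}
By symmetry it suffices to prove the subsolution property. Let $L:=C_0+C_0^2$, and let $\varphi\in\ul{\mathcal A}^LY(t,\om)$ with $\varphi(t,0)=Y(t,\om)$. Put
\[
\mathbf j:=\big(t,\om,Y(t,\om),\pa_\om\varphi(t,0),\pa^2_{\om\om}\varphi(t,0)\big),
\]
and let $s=t+\delta\in\bigcup_h\mathbb T_h$. There are $(u,v)\in\cU_t\times\cV_t$ such that
\[
Y(t,\om)\le J[s,Y(s,X)]+\delta^2,\qquad H(\mathbf j,u_r,v_r)\le G(\mathbf j)+\delta .
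\]
Indeed, if $G=\ul G$, choose $u$ by Theorem \ref{thm-DPP} and then $v_r$ as a function of $u_r$. If $G=\ol G$, choose a constant $v$ first and then $u$ by Theorem \ref{thm-DPP}. Apply \eqref{linear} to $\Phi_r:=\varphi(r,X-\om_t)$. By continuity of the derivatives of $\varphi$, as $\delta\to0$,
\[
-\delta^2\le\E\big[\Gamma_s(Y(s,X)-\Phi_s)\big]+\delta\big[\pa_t\varphi(t,0)+G(\mathbf j)\big]+o(\delta).
\]
Write $\Gamma_s=e^{\int_t^s\alpha_rdr}\,d\tilde\PP/d\PP$. By Girsanov's theorem, the law of $X-\om_t$ under $\tilde\PP$ is in $\cP^t_L$. The exponential factor is $1+O(\delta)$, we have $\tilde\E|Y(s,X)-\Phi_s|\to0$, and $\tilde\PP(\hit_\e<s)=O(\delta^2)$. So the expectation above equals $\tilde\E[(Y^{t,\om}-\varphi)_{s\wedge\hit_\e}]+o(\delta)$, which is at most $o(\delta)$. Divide by $\delta$ and let $\delta\to0$.
\end{proof}

The theory of \cite{ETZ} compensates for the lack of local compactness by optimal stopping under nonlinear expectation, which requires regular semisolutions. We use instead a supermartingale with compact sublevel sets. It is constructed in the Appendix.

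\begin{lem}\label{lem-Q}
Let $t<T$ and $L,\eta>0$. There are an l.s.c.\ function $Q:[t,T]\times\Omega\to[0,\infty]$ and a constant $C_Q$ such that:

(a) $Q(t,\cdot)\le\eta$;

(b) $|\om_r-\om_{r'}|\le C_Q\,Q(s,\om)^{1/12}|r-r'|^{2/5}$ for $r,r'\in[t,s]$;

(c) $\E^\PP\big[Q^{s,\om}_\tau+L_0\int_s^\tau Q^{s,\om}_rdr\big]\le Q(s,\om)$ for all $\PP\in\cP^s_L$ and all stopping times $\tau\in[s,T]$.
\end{lem}

\begin{thm}\label{thm-comparison}
Let $G$ be $\ul G$ or $\ol G$, or any generator as in Remark \ref{rem-general}. Let $Y^1$ be an u.s.c.\ viscosity subsolution and $Y^2$ an l.s.c.\ viscosity supersolution of \eqref{PPDE}. If $Y^1(T,\cdot)\le\xi\le Y^2(T,\cdot)$, then $Y^1\le Y^2$ on $\Lambda$.
\end{thm}

\begin{proof}
By Proposition \ref{prop-core} and symmetry, it suffices to prove $Y^1\le\liminf_h\ol U_h$. Suppose instead that $Y^1(t,\om)\ge\ol U_h(t,\om)+2\eta$ for some $t<T$, some $\eta>0$ and arbitrarily small $h$. Take $Q$ from Lemma \ref{lem-Q}, with the constant $L$ of $Y^1$, and put $\lambda:=L_0+1$. In this proof $C$ may depend on $Q$ and $\sup Y^1$.

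We construct successive continuations $(s_k,\om^k)$ of $(t,\om)$, whose oscillation on each step is at most $h^{3/8}$, such that
\begin{equation}\label{greedy}
e^{\lambda(s_k-t)}\big[(Y^1-Q)(s_k,\om^k)-y_k\big]\ge\eta .
\end{equation}
Here $y_k$ and $\hat\om^k$ are defined from the increments of $\om^k$ over the steps. For $k=0$, \eqref{greedy} holds by Lemma \ref{lem-Q}(a). When $s_k=T$ the bracket is at most $\xi(\om^k)-\xi(\hat\om^k)\le\rho(2h^{3/8})$, which gives the desired contradiction.

Given $\om^k$, consider the u.s.c.\ function
\[
F(r,\tom):=e^{\lambda(r-t)}\big[(Y^1-Q)(r,\tom)-\varphi_k(r,x)\big],\qquad x:=\tom_r-\tom_{s_k},
\]
on the continuations of $(s_k,\om^k)$ with $r\le s_{k+1}$. Where $F\ge0$ we have
\[
Q\le CR_h(1+|x|^2)\le CR_h(1+Q^{1/6}),
\]
and so $Q\le CR_h^2$. By Lemma \ref{lem-Q}(b), $F$ attains its maximum $c\ge\eta$ at some $(r^*,\om^*)$. For small $h$ the oscillation of $\om^*$ on the step is at most $CR_h^{1/6}h^{2/5}\le h^{3/8}$. If $r^*=s_{k+1}$, we take $\om^{k+1}:=\om^*$, and \eqref{greedy} follows from \eqref{hedge}.

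Suppose that $r^*<s_{k+1}$. Put $Q^*:=Q(r^*,\om^*)$ and $c^*:=ce^{-\lambda(r^*-t)}$, and let $\kappa>0$. Since $Q$ is l.s.c., $Q^{r^*,\om^*}\ge Q^*-\kappa$ up to $\hit_\e$ for small $\e$. By maximality,
\[
Y^1-\varphi_k-ce^{-\lambda(r-t)}\le Q
\]
along all continuations of $(r^*,\om^*)$ up to time $s_{k+1}$, with equality at $(r^*,\om^*)$. Lemma \ref{lem-Q}(c) therefore shows that
\[
\varphi:=\varphi_k+ce^{-\lambda(r-t)}-L_0(Q^*-\kappa)(r-r^*),
\]
cut off away from the current position, belongs to $\ul{\mathcal A}^LY^1(r^*,\om^*)$. At this point $Y^1=\varphi_k+Q^*+c^*$. The subsolution inequality and \eqref{freeze} give
\[
G_k+\lambda c^*+L_0(Q^*-\kappa)=-\pa_t\varphi\le G_k+L_0(Q^*+c^*)+C\e_h .
\]
Letting $\kappa\to0$, we get $\eta e^{-\lambda T}\le c^*\le C\e_h$. This is false for small $h$.
\end{proof}

We can now state the main result.

\begin{thm}\label{thm-main}
Let Assumptions \ref{assum-data} and \ref{assum-path} hold. Then $\ul Y$ and $\ol Y$ are bounded and uniformly continuous. They are the unique viscosity solutions of \eqref{PPDE} with terminal condition $\xi$, for $G=\ul G$ and $G=\ol G$ respectively. If the Isaacs condition holds, then $\ul Y=\ol Y$ on $\Lambda$.
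\end{thm}

\begin{proof}
Combine Theorem \ref{thm-DPP}, Proposition \ref{prop-visc} and Theorem \ref{thm-comparison}.
\end{proof}

\section{Approximate saddle point}\label{sect-saddle}

The controls given by the scheme are nearly optimal against a much larger class of opponents than $\cU_t$ and $\cV_t$.

\begin{prop}
Assume also the Isaacs condition, and let $(t,\om)\in\Lambda$ with $t<T$, and $\e>0$. There are $u^\e\in\cU_t$ and $v^\e\in\cV_t$ such that
\begin{align*}
J[T,\xi(X)]&\ge Y(t,\om)-\e\quad\text{in every system with first control }u^\e(X),\\
J[T,\xi(X)]&\le Y(t,\om)+\e\quad\text{in every system with second control }v^\e(X).
\end{align*}
In particular, $(u^\e,v^\e)$ is a $2\e$-saddle point.
\end{prop}

\begin{proof}
Use Lemma \ref{lem-verif}(i) with $s=T$, its symmetric form, and \eqref{limit}.
\end{proof}

Thus it does not help a player to observe the noise or the opponent's control, to randomize, or to select among weak solutions. We make no claim about exact saddle points.

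\section{Counterexamples}\label{sect-sharp}

\begin{thm}\label{thm-sharp}
Let $\varrho$ be a modulus, and use the notation of Assumption \ref{assum-path}.

(i) If $\int_0^1dr/\varrho(r)<\infty$, there is a game with $d=1$, $\si=0$ and $|b-b'|\le C\varrho(r)$ such that $\ul Y(0,0)<\ol Y(0,0)$.

(ii) If $\liminf_{r\downarrow0}\varrho(r)/\sqrt r>0$, there is a game with $d=3$, $b=0$, $\si\si^\top\ge I_3$ and $|\si-\si'|\le C\varrho(r)$ such that $\ul Y(0,0)<\ol Y(0,0)$.

In both games Assumption \ref{assum-data} and the Isaacs condition hold, $f=0$, and $\xi$ is Lipschitz. The state equation has a unique strong solution for every $(u,v)\in\cU_0\times\cV_0$.
\end{thm}

Both examples resemble the game of naming the larger integer: the player who chooses second can act on a finer time scale. We take $T=1$ and write $[x]_a^c:=(x\vee a)\wedge c$. In both, $H$ is the sum of a function of $u$ and a function of $v$, so the Isaacs condition holds. Note that every control in $\cU_0$ or $\cV_0$ is a deterministic constant on some interval $[0,t_1)$.

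\subsection{The degenerate case}
Let $x_k:=2^{-k}$, so that $\sum_kx_k/\varrho(x_k)<\infty$. Divide $(0,1]$, from right to left, into intervals $I_0,I_1,\dots$ with lengths proportional to $x_k/\varrho(x_k)$. Let $\chi_k$ be the tent function on $I_k$ with integral $x_k$, so that $\chi_k\le C\varrho(x_k)$. Let $S_k(\om)$ be the increment of $\om$ over $I_k$ divided by $x_k$, and let $g(x):=[1+x]_0^1$. With $\mathbb U=\mathbb V=\mathbb Z/3\mathbb Z$, define
\[
b:=\sum_k\chi_k(t)\big[{\bf 1}_{\{u\equiv k\}}g(S_{k+1})-{\bf 1}_{\{v\equiv k\}}g(-S_{k+1})\big],\qquad \xi:=[S_0]_{-1}^1 .
\]
The series converges uniformly, so $b$ is uniformly continuous. On $I_k$, concavity gives
\[
|b-b'|\le C\varrho(x_k)\min\{1,r/x_k\}\le C\varrho(r).
\]
Two constant controls miss a common residue. So, for any admissible pair, $b=0$ on infinitely many $I_k$ near $0$. The drift on $I_k$ depends on the path only through the controls and $S_{k+1}$. Hence the solution is unique.

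Let $v=v_0$ on $[0,t_1)$. Choose $n$ with $I_n\subset[0,t_1)$ and $n,n+1\not\equiv v_0$. Let $u\equiv k$ on $I_k$ for $k\le n$, and $u\equiv n$ before $I_n$. Then $S_{n+1}=0$ and $S_n=1$. Since $g(1)=1$ and $g(-1)=0$, induction gives $S_k=1$ for all $k\le n$. Thus $\ol Y(0,0)=1$. Exchanging the players gives $\ul Y(0,0)=-1$. This proves (i).

\subsection{The uniformly elliptic case}
It suffices to construct a bounded $\frac12$-H\"older $\si$. The idea is as follows. The maximizer announces a time scale. The minimizer must then keep his control equal to the accumulated result of a lottery on that scale, and he pays his control at the end. The lottery is fair while $X^1$ has unit volatility. A false report raises this volatility just enough to bias the lottery on the next coarser scale.

\medskip\noindent{\it Step 1. The game.}
Let $\mathbb U=[0,1]$ and $\mathbb V=[-1,1]$. Let $\beta>0$ be small, and let $\tau_0\le\beta^6$ be a power of $\frac12$. The constants $C,c$ below do not depend on $\beta$ or $\tau_0$. A \emph{window} is a dyadic interval $I=[j\tau,(j+1)\tau)\subset[0,1)$ of length $\tau=|I|\le\tau_0$. Let $I^-,I^{--}$ be the two preceding intervals of the same length, and $I^+$ the following one. Cut $I$ into steps of length $\tau^8$, and put
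\[
R_i(I):=\min\Big\{4,\ \tau^{-1}\sum_{\rm steps}|\text{increment of }\om^i|^2\Big\},\qquad i=1,2,3 .
\]
Before truncation, the square root of this quantity is $2\tau^{-4}$-Lipschitz in $\om$. So $R_i(I)$ is $8\tau^{-4}$-Lipschitz. Define the lottery and the readings of the controls by
\[
\ell(I):=\beta\tau^{-3}(R_1(I)-1),\qquad \hat u(I):=R_2(I)-1,\qquad \hat v(I):=R_3(I)-2 .
\]
These three quantities are $0$ on intervals to the left of $0$. Next define a signal $S$, a gate $g$, and an alarm $A$:
\begin{align*}
S(I)&:=\Big[2-8\tau^{-1}\max\big\{|\hat u(I^-)-\tau|,|\hat u(I^{--})-\tau|\big\}\Big]_{-1}^1,\\
g(I)&:=\min\big\{[-S(I')]_0^1:\ I'\text{ a window},\ |I'|>\tau,\ \inf I'\le\inf I\big\},\qquad\min\emptyset:=1,\\
A_1(I)&:=\big[2\tau^{-1/3}|\hat v(I)-\hat v(I^-)|-1\big]_0^1,\\
A_2(I)&:=\min\Big\{[S(I^-)]_0^1,\ \big[2(\beta\tau)^{-1}\big(\ell(I^-)-\hat v(I)+\hat v(I^-)\big)-1\big]_0^1\Big\},\\
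A(I)&:=\min\big\{g(I),\max\{A_1(I),A_2(I)\}\big\}.
\end{align*}
Then $S(I)$ and $g(I)$ are known at time $\inf I$. The alarm $A(I)\in[0,1]$ is known at time $\sup I$ and is $C\tau^{-8}$-Lipschitz. Finally, with $I_1:=[1-\tau_0,1)$, let
\begin{gather*}
D(t,\om):=\sup_I\,32|I|^4A(I)\Big[\frac{t-\sup I}{|I|}\Big]_0^1,\\
\si:={\rm diag}\big(\sqrt{1+D},\sqrt{1+u},\sqrt{2+v}\big),\qquad \xi:=\hat v(I_1)+8\max_{|I|=\tau_0}A(I).
\end{gather*}
We have $0\le D\le1$ and $|\xi|\le10$. Since $\min\{\tau^4,\tau^{-4}r\}\le\sqrt r$, the function $D$ is $\frac12$-H\"older in $\om$. It is also Lipschitz in $t$ along stopped paths. So $\si$ is $\frac12$-H\"older for $\dd$.

\medskip\noindent{\it Step 2. Estimates valid in every system.}
By It\^o's formula, the untruncated $R_i(I)$ differs from the average of $\si_{ii}^2$ over $I$ by a martingale increment of variance at most $C\tau^7$. Let $E_1$ be the event that this difference is at most $\tau^2$ in absolute value, for all $i$ and $I$. Chebyshev's inequality gives $\PP(E_1^c)\le C\tau_0$. On $E_1$, $\hat u(I)$ and $\hat v(I)$ are within $\tau^2$ of the averages of $u$ and $v$ over $I$, and
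\begin{equation}\label{lottery}
\ell(I)=N(I)+\beta\tau^{-4}\int_ID_rdr,\qquad N(I):=2\beta\tau^{-4}\int_I(X^1_r-X^1_{r'})dX^1_r .
\end{equation}
Here $r'$ is the left end of the step containing $r$.

Suppose that we \emph{select} finitely many disjoint windows, deciding on each $I$ at time $\inf I$. Let $N_t$ be the continuous martingale which accumulates the stochastic integrals in \eqref{lottery} on the selected windows, with $N=0$ before time $0$. Its integrand is bounded by $C\beta$ in $L^{12}$. Thus $\|\sup_t|N_t|\|_{L^2}\le C\beta$. Let $E_2$ be the event that the oscillation of $N$ on $I^-\cup I$ is at most $|I|^{1/3}/8$ for every window $I$. The Burkholder-Davis-Gundy inequality gives
\[
\PP(E_2^c)\le C\sum_{\tau\le\tau_0}\tau^{-1}\tau^6\tau^{-4}\le C\tau_0 .
\]

Let $u\in\cU_0$. For small $\tau$, on one of $I^-$ and $I^{--}$ the control $u$ is constant, and it is either $0$ or at least $2\tau$ (we set $u=0$ before time $0$). Hence there is a dyadic $\tau_*\le\tau_0$ such that
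\begin{equation}\label{nofine}
S(I)\le0\quad\text{on $E_1$, whenever }|I|<\tau_* .
\end{equation}
In the same way, the Borel-Cantelli lemma shows that almost surely only finitely many windows have $S(I)>0$.

This gives pathwise uniqueness. Indeed, let two solutions agree up to a switching time of the controls. Then their components $X^2,X^3$ agree up to the next switching time. The function $D$ depends on $X^1$ only through $\ell(I)$ for the finitely many windows with $S(I)>0$, each with a delay of at least $|I|$. So the components $X^1$ also agree, by induction over short intervals. The Yamada-Watanabe theorem now gives a unique strong solution.

\medskip\noindent{\it Step 3. The lower value.}
Fix $u\in\cU_0$, and take $\tau_*$ from \eqref{nofine}. Select the windows with $|I|\ge\tau_*$, $S(I)>0$ and $g(I)>0$. Once a window is selected, $g$ vanishes on all shorter windows which start at the same time or later. In particular, the selected windows are disjoint. Fix a finite $\tau_*^2$-net of $[-1,1]$ containing $0$, and let $v_t$ be its point nearest to
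\[
\Sigma_t:=\sum\{\ell(I):I\text{ selected},\ \sup I\le t\}.
\]
Then $v\in\cV_0$. We claim that $A(I)=0$ for all $I$ on the event $E:=E_1\cap E_2\cap\{\sup_t|N_t|\le1\}$.

First let $|I|<\tau_*$. Then $A_2(I)=0$ by \eqref{nofine}. If $g(I)>0$, no window has been selected by time $\inf I$. So $v=0$ before $\sup I$, and $A_1(I)=0$.

If the claim fails, there is therefore a window $I$, of length $\tau\ge\tau_*$, with $A(I)>0$ and $\sup I$ minimal. Then $D=0$ up to $\sup I$, so $\ell=N$ on the windows completed by that time. Since $g(I)>0$, the selected windows which meet $I^-\cup I$ are contained in it. So the values of $\Sigma$ on $I^-\cup I$ are values of $N$ on this interval, and
\[
|\hat v(I)-\hat v(I^-)|\le\tau^{1/3}/8+4\tau^2\le\tau^{1/3}/2 .
\]
Thus $A_1(I)=0$. If $S(I^-)>0$, then $I^-$ is selected, because $g(I^-)\ge g(I)>0$. In that case $\Sigma$ is constant on $I^-$ and on $I$, and jumps by $\ell(I^-)$ in between. Hence
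\[
\ell(I^-)-\hat v(I)+\hat v(I^-)\le4\tau^2\le\beta\tau/2 .
\]
Thus $A_2(I)=0$ in any case. This contradiction proves the claim.

On $E$ we now have $\xi=\hat v(I_1)\le N_1+C\tau_0^{1/3}$. Moreover $\PP(E^c)\le C\beta^2$, $\E N_1=0$ and $\|N_1\|_{L^2}\le C\beta$. By the Cauchy-Schwarz inequality, $\E\xi\le C\beta^2$. Therefore
\begin{equation}\label{lower}
\ul Y(0,0)\le C\beta^2 .
\end{equation}

\medskip\noindent{\it Step 4. The upper value.}
Fix $v\in\cV_0$, constant on $[0,t_1)$ with $t_1\le\frac14$. For a small dyadic $\tau_*\le\tau_0$, define $u\in\cU_0$ by
\[
u_t:=\max\Big(\{\tau_*\}\cup\big\{2|I|:\ |I|\ge\tau_*,\ \sup I\le t,\ A(I)=1\big\}\Big).
\]
An \emph{epoch} of scale $\tau\le\tau_0$ is a maximal interval $[a,a')\subset[0,1)$ on which $u=\tau$. Its end $a'$ is a multiple of $\tau$. Select the windows $I$ such that $u=|I|$ on $[\inf I-2|I|,\inf I]\subset[0,1]$. They lie in their epoch and cover all of it except a length of at most $3\tau$.

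We argue on $E_1\cap E_2$. Every selected window has $S(I)=1$. If $\sup I\le t$ and $u_t\le|I|$, then $g(I)=1$ because $u$ is nondecreasing, and $A(I)<1$ by the definition of $u$. Hence
\begin{equation}\label{noalarm}
A_1(I)<1\ \text{ and }\ A_2(I)<1\qquad\text{whenever $\sup I\le t$ and $u_t\le|I|$.}
\end{equation}
Let $m_\tau(t)$ be the value of $\hat v$ on the last window of length $\tau$ completed by time $t$, or $0$ if there is none. If $u_t\le\tau\le\tau_0$, then by \eqref{noalarm} the jumps of $m_\tau$ on $[0,t]$ are at most $\tau^{1/3}$ in size. The last completed window of length $2\tau$ consists of two of the last three windows of length $\tau$. Summing over scales, we get
\[
|m_{\tau'}(t)-m_\tau(t)|\le C(\tau')^{1/3}\qquad\text{for }u_t\le\tau\le\tau'\le\tau_0 .
\]
Put $M_t:=m_{u_t}(t)$ while $u_t\le\tau_0$. It follows that $M$ jumps by at most $C\tau^{1/3}$ at the start of an epoch of scale $\tau$.

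Consider an epoch $[a,a')$ of scale $\tau$. If $I$ is selected in it and $\sup I^+<a'$, then \eqref{noalarm} gives
\begin{equation}\label{pay}
\hat v(I^+)-\hat v(I)\ge\ell(I)-\beta\tau .
\end{equation}
This accounts for all but a bounded number of the selected windows and of the jumps of $M$ in the epoch. For the others we use the bound $\tau^{1/3}$ on $|N(I)|$ and on the jump. Always $\ell(I)\ge N(I)$. Every epoch except the first starts with a full alarm on a window of length $\tau/2$. So $D\ge32(\tau/2)^4=2\tau^4$ on its selected windows, and there $\ell(I)\ge N(I)+2\beta\tau$ by \eqref{lottery}. Consequently
\[
M_{a'-}-M_a\ge N_{a'}-N_a\pm\beta(a'-a)-C\tau^{1/3},
\]
with the minus sign for the first epoch and the plus sign for the others. Let $a_1$ and $a_*$ be the ends of the first and last epochs. Each scale occurs at most once, and $N$ is constant after $a_*$. Hence
\[
M_{a_*-}\ge N_1+\beta(a_*-2a_1)-C\tau_0^{1/3}.
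\]
If $u_1\le\tau_0$, then $a_*=1$ and $\xi\ge m_{\tau_0}(1)\ge M_{1-}-C\tau_0^{1/3}$. Otherwise some window of length $\tau_0$ has $A=1$, and $\xi\ge6\ge M_{a_*-}+\beta$. In both cases
\begin{equation}\label{gain}
\xi\ge N_1+\beta(1-2a_1)-C\tau_0^{1/3}.
\end{equation}

It remains to bound $a_1$. On $E_1\cap\{a_1>t_1\}$, since $v$ is constant on $[0,t_1)$, \eqref{pay} gives
\[
N(I)\le\beta\tau_*+2\tau_*^2
\]
for all windows of length $\tau_*$ in $[2\tau_*,t_1-\tau_*]$. Given the past at $\inf I$, $N(I)$ is centered, with variance at least $2\beta^2\tau_*$ and fourth moment at most $C\beta^4\tau_*^2$. By the Paley-Zygmund inequality, it exceeds $c\beta\sqrt{\tau_*}$ with conditional probability at least $c$. So, for small $\tau_*$,
\[
\PP(E_1\cap\{a_1>t_1\})\le(1-c)^{t_1/\tau_*-5}\le\tau_0 .
\]
Thus \eqref{gain} holds with $a_1\le\frac14$ outside an event of probability $C\tau_0$. Taking expectations as in Step 3, we obtain
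\[
\ol Y(0,0)\ge\beta/2-C\beta^2 .
\]
For small $\beta$ this exceeds the bound \eqref{lower}. The proof of Theorem \ref{thm-sharp} is complete.\qed

\section{Appendix}

For $m\ge0$ and $z\in\R^d$, let
\[
\Upsilon(m,z):=\big((m^2-|z|^2)^+\big)^3+|z|^6 .
\]
This function is $C^2$ in $z$, with locally Lipschitz second derivatives. With $n:=m\vee|z|$,
\begin{equation}\label{Ups}
\Upsilon(m,z)=\Upsilon(n,z),\qquad \tfrac14n^6\le\Upsilon\le n^6,\qquad |D\Upsilon|\le Cn^5,\qquad |D^2\Upsilon|\le Cn^4 .
\end{equation}

\subsection{Proof of Lemma \ref{lem-proj}}

{\it Step 1. A penalty for oscillation.} Let $\Delta=T2^{-l}\le1$, and let $t_1<\dots<t_N$ be the points of $\mathbb T_\Delta$ in $(t,T]$. Given $(s,\tom)$, consider the path $\tom_{\cdot\wedge s}$ on $[t_j,t_{j+1}]$. Let $z_j$ be its increment, and $m_j$ its largest distance from its value at $t_j$. Let $\tau_j$ be the length of $[t_j,t_{j+1}]\cap[s,T]$. Define
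\[
P(s,\tom):=\Delta^{-1}e^{L_0(T-s)}\sum_{j<N}e^{C_1\tau_j/\Delta}\big(\Upsilon(m_j,z_j)+\Delta^3\big).
\]
Let $h\le\Delta$ and $t_i\le s<t_{i+1}$. Let $\chi(r,x)$ be this expression with $s$ replaced by $r$ and $z_i$ by $z_i+x$, all $m_j$ being unchanged. Along an affine step, $m_i$ becomes $m_i\vee|z_i+x|$. So \eqref{Ups} gives
\[
P(s^+,\tom\oplus_sx)=\chi(s^+,x).
\]
Since $\Delta(n^4+n^5)\le2(n^6+\Delta^3)$, we can choose $C_1$, independent of $\Delta$, such that
\begin{equation}\label{Psuper}
\pa_r\chi+L_0\big(\chi+|D\chi|+|D^2\chi|\big)\le0\quad\text{at }(s,0).
\end{equation}
We have $P(t,\cdot)\le C\Delta$, and $P\le4K$ implies $m_j\le C\Delta^{1/6}$. Fix $\Delta$ so small that these two bounds are at most $\kappa$ and $\theta/4$ respectively.

\medskip\noindent{\it Step 2. The functions $\ol w_i$.} A \emph{node} is a pair $(s,\tom)$ obtained from $(t,\om_{\cdot\wedge t})$ by finitely many steps of the scheme, with increments at most $h^{3/8}$. Put $W_h:=\ol U_h-P\le K$. If $s\in[t_i,t_{i+1}]$, the $i$-th \emph{label} of the node is $(s,\Pi_i\tom,\tom_s)$. Here $\Pi_i\tom\in Z_i(\om)$ agrees with $\tom$ at $t_0,\dots,t_i$. Define
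\[
\ol w_i(s,\zeta,x):=(-2K)\vee\limsup W_h,
\]
where the upper limit is taken as $h\to0$ over nodes whose $i$-th labels tend to $(s,\zeta,x)$. This function is u.s.c.

A node with $W_h\ge-3K$ has $P\le4K$. So its label lies in a fixed bounded set, and
\begin{equation}\label{tube}
\|\tom_{\cdot\wedge s}-\Pi_i\tom\|_T\le\theta/2 .
\end{equation}
This proves (b), and that $\ol w_i=-2K$ outside a compact set. Part (a) follows from $P(t,\cdot)\le\kappa$.

\medskip\noindent{\it Step 3. One step of the scheme.} Let $\phi$ be a polynomial in time and current position. Let $(s,\tom)$ be a node with $s<T$ and $W_h\ge-3K$. For small $h$, uniformly over such nodes, the pair
\[
(p,\gamma):=(D\phi+D\chi,\ D^2\phi+D^2\chi)
\]
is admissible in \eqref{scheme}. Hence there is $|x|\le h^{3/8}$ with
\[
\ol U_h(s^+,\tom\oplus_sx)\ge\ol U_h(s,\tom)+q_{p,\gamma}(x)-(s^+-s)G\big(s,\tom,\ol U_h(s,\tom),p,\gamma\big).
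\]
Expand $\phi+\chi$ by Taylor's formula. The remainder is $O(|x|^3+h|x|+h^2)=O(h^{9/8})$. Using \eqref{Psuper} and the Lipschitz continuity of $G$, we obtain
\begin{multline}\label{step}
(W_h-\phi)(s^+,\tom\oplus_sx)\ge(W_h-\phi)(s,\tom)\\
-(s^+-s)\big[\pa_s\phi+G(s,\tom,W_h,D\phi,D^2\phi)\big]-O(h^{9/8}).
\end{multline}
Over any sequence of steps the remainders add up to $O(h^{1/8})$.

\medskip\noindent{\it Step 4. Proof of (c).} We may assume $y:=\ol w_i(t_{i+1},\zeta,x)>-2K$. Given $A>0$, let
\[
\phi(r,x'):=A|x'-x|^2+A'(t_{i+1}-r).
\]
Take $A'$ so large that the bracket in \eqref{step} is nonpositive at all nodes with $W_h\ge-3K$. Start from nodes which realize the upper limit $y$, and iterate \eqref{step} until time $t_{i+1}$. Along the way $\Pi_i\tom$ does not change, and $W_h\ge y+\phi-o(1)\ge-3K$. A limit point $x_A$ of the final positions satisfies
\[
\ol w_{i+1}(t_{i+1},\zeta^{x_A},x_A)\ge y+A|x_A-x|^2 .
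\]
As $A\to\infty$ we have $x_A\to x$, and (c) follows from upper semicontinuity.

\medskip\noindent{\it Step 5. Proof of (d).} Suppose that $a+G^+(s,\zeta,y,p,\gamma)<0$. Increase $a$ and $\gamma$ slightly, keeping this inequality. Let $\phi$ be the corresponding quadratic polynomial with $\phi(s,x)=y$. For small $\delta<t_{i+1}-s$ we have $\ol w_i(\cdot,\zeta,\cdot)<\phi$ on $O\setminus\{(s,x)\}$, where
\[
O:=\{(r,x'):s\le r\le s+\delta,\ |x'-x|\le\delta\}.
\]
Start from nodes which realize the upper limit $y$. Iterate \eqref{step} until the time exceeds $s+\delta$ or the position is farther than $\delta$ from $x$. Along the way $W_h\le\phi+o(1)$, by the definition of $\ol w_i$. As long as also $W_h\ge\phi-o(1)$, the value of $W_h$ is within $O(\delta)+o(1)$ of $y$. By \eqref{tube} and the definition of $G^+$, the bracket in \eqref{step} is then negative, provided $\delta$ was chosen small enough. So $W_h\ge\phi-o(1)$ persists until the exit. A limit of the exit points lies in $O\setminus\{(s,x)\}$ and satisfies $\ol w_i\ge\phi$. This is a contradiction.\qed

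\subsection{Proof of Lemma \ref{lem-psi}}

{\it Case} (O). Replace $\varrho(r)$ by $r+\int_1^2\varrho(rl)\,dl$. This preserves (O), and makes $\varrho$ continuously differentiable on $(0,\infty)$ with $\varrho(r)\ge r$. Choose $\e$ with $\rho(3\e)\le\kappa$, and put
\[
\nu:=\big(4\Upsilon(m,z)+\theta^6\big)^{1/6},\qquad
\psi:=3K\exp\Big(\lambda(T-s)+\int_\e^\nu\frac{dr}{\varrho(r)}\Big),
\]
with $\lambda>0$ and $\theta$ to be chosen. By \eqref{Ups}, $\nu\ge m\vee|z|\vee\theta$, $|D\nu|\le C$ and $|D^2\nu|\le C/\nu$. If $\psi<3K$, then $m\le\nu<\e$. Since $\varrho'\ge0$ and $\varrho(\nu)\ge\nu$,
\[
|D\psi|\le\frac{C\psi}{\varrho(\nu)},\qquad D^2\psi<AI_d\quad\text{with }A:=\frac{C\psi}{\nu\varrho(\nu)} .
\]
For paths at distance at most $m+2\theta\le3\nu$, we have $|b-b'|\le3\varrho(\nu)$ and $|\si-\si'|^2\le9\nu\varrho(\nu)\le9\varrho(\nu)^2$. So the left side of \eqref{psi} is at most $(C-\lambda)\psi$, with $C$ independent of $\theta$. Take $\lambda=C$. Finally, if $m\vee|z|\le\theta$, then $\nu\le2\theta$ and
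\[
\psi\le3K\exp\Big(\lambda T-\int_{2\theta}^\e\frac{dr}{\varrho(r)}\Big).
\]
By the Osgood condition this is at most $\kappa$ for small $\theta$. Take $\delta:=\theta$.

\medskip\noindent{\it Case} (E). Put $\theta:=\e$ and $a:=\e e^{L_0(T-s)}$. Define
\[
\psi:=-a\log\big(1-|z|^2/\e^2\big)\quad\text{if $m\le\e$ and $|z|<\e$},\qquad \psi:=\infty\quad\text{otherwise}.
\]
This function is l.s.c.\ and satisfies (a) for small $\delta$. Where it is finite, $\pa_s\psi+L_0\psi=0$. With $p:=D\psi=2az/(\e^2-|z|^2)$,
\[
D^2\psi=\frac{2a}{\e^2-|z|^2}I_d+\frac{pp^\top}a\le\Big(\frac{2a}{\e^2}+\frac{3|p|^2}{2a}\Big)I_d .
\]
So we can take $A:=C\e^{-1}(1+|p|^2)$. The left side of \eqref{psi} is then at most
\[
C\,\frac{\varrho(3\e)^2}{\e}\,(1+|p|^2)+C\rho(3\e)|p|-\frac{\kappa c_0}5|p|^2 .
\]
By (E), we can choose $\e$ so that $\rho(3\e)\le\kappa$ and this expression is at most $\kappa$ for all $p$.\qed

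\subsection{Proof of Lemma \ref{lem-Q}}

For an interval $I=[a,c]\subset[t,T]$, put
\[
S_I(s,\om):=|\om_{c\wedge s}-\om_{a\wedge s}|^2+\lambda\,|I\cap[s,T]|,\qquad \lambda:=L^2+(2d+20)L .
\]
Under a law in $\cP^s_L$, the process $S_I$ is constant outside $I$. On $I$, It\^o's formula bounds the drift of $S_I^6$ by
\[
6S_I^5\big(S_I+L^2+2dL+20L-\lambda\big)=6S_I^6 .
\]
Hence $F_I:=e^{-(6+L_0)s}S_I^6$ satisfies (c). Define
\[
Q:=\eta'\sum_I|I|^{-24/5}F_I ,
\]
where the sum runs over the dyadic subintervals of $[t,T]$. As a sum of nonnegative continuous functions, $Q$ is l.s.c., and (c) follows by monotone convergence. Next,
\[
Q(t,\cdot)\le\eta'\lambda^6\sum_I|I|^{6/5},
\]
and the series converges. This gives (a) for small $\eta'>0$. Finally, the increment of $\om_{\cdot\wedge s}$ over each dyadic $I$ is at most a constant times $Q(s,\om)^{1/12}|I|^{2/5}$. Dyadic chaining gives (b).\qed

\end{document}
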